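\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Gtau}[1]{G_{#1}^{\tau\text{-}\mathrm{top}}}
\newcommand{\cltau}{\operatorname{cl}_{\tau}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
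\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Generic cubes, commutators and the regionally proximal relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \'Alvarez and Donoso that describes $\RP^{[d]}$ by commutators in the universal minimal system and, as a consequence, shows that it is an equivalence relation. The proof uses Baire's theorem and elementary algebra. It needs no structure theory and does not assume the distal case. It applies to all abelian acting groups, and it shows that the closures in the original description can be omitted. In particular, a minimal metric system is of order $d$ exactly when its enveloping semigroup is $d$-step nilpotent as an abstract group.
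\end{abstract}

\maketitle

\section{Introduction}

By a system $(X,T)$ we mean an action of a discrete abelian group $T$ by homeomorphisms of a compact space $X$, which is metric unless we say otherwise. The structured factors of a minimal system arise as quotients by closed invariant relations. The classical example is the regionally proximal relation, whose quotient is the maximal equicontinuous factor \cite[Chapter 9]{Aus}.

Host, Kra and Maass \cite{HKM} defined a relation $\RP^{[d]}$ for each $d\geq1$, the case $d=1$ being the classical one. For distal minimal $\Z$-systems they proved that it is an equivalence relation, and that the quotient is the largest factor that is an inverse limit of $d$-step nilsystems. Shao and Ye \cite{SY} proved transitivity for all minimal systems. An enveloping semigroup proof of their theorem appears in \cite{Gl14}, and a version for nonabelian groups in \cite{GGY}.

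A second line of work links $\RP^{[d]}$ to commutators. By theorems of Donoso \cite{Don} and of Qiu and Zhao \cite{QZ}, a minimal $\Z$-system has trivial $\RP^{[d]}$ if and only if its enveloping semigroup is a $d$-step topologically nilpotent group. From this, \'Alvarez and Donoso \cite[Theorem 5.10]{AD} derived a formula for $\RP^{[d]}$ in every minimal $\Z$-system. Their proof also uses the distal case of \cite{HKM}, Ellis's joint continuity theorem, the Galois theory of distal factors, and a description of generators of the group $D$ from \cite{AG02}. The theorem of Qiu and Zhao rests in turn on the structure theory of nilsystems. More recently, \'Alvarez \cite{Alv} obtained a different formula for abelian groups. It is stated in terms of the derived group for a new topology $\tau^{[d]}$, in place of commutators.

We prove the formula of \cite{AD} directly, using none of these results. In the statement, $M$ is the universal minimal system, $J(M)$ is its set of idempotents, $G=uM$, and $D$ is the Ellis group of the universal minimal distal system. The groups $G_j$ form the lower central series of $G$, and the $\Gtau{j}$ form its $\tau$-closed version (see Section~\ref{sec:background}). The group $\Gamma\subseteq D$ is given by explicit generators in Definition~\ref{def:Gamma}.

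\begin{theorem*}[Theorem~\ref{thm:main}]
Let $(X,T)$ be a minimal system and let $d\geq1$. Then $\RP^{[d]}(X)$ is an equivalence relation, and
\begin{align*}
\RP^{[d]}(X)&=\{(x,vghx): x\in X,\ v\in J(M),\ g\in\Gtau{d+1},\ h\in D\}\\
&=\{(x,vgx): x\in X,\ v\in J(M),\ g\in\Gamma G_{d+1}\}.
\end{align*}
\end{theorem*}

For $T=\Z$ the first line is the theorem of \cite{AD}. The second line involves no closure of any kind, and this is what shortens the proof.

Dynamical cubes are defined as limits, and algebraic identities do not pass to limits in $\beta T$, where multiplication is continuous on one side only. Our main step, Proposition~\ref{prop:moves}, avoids these limits. It says that any two dynamical cubes can be brought to the same cube by \emph{finitely many} moves, each of which applies an element of $\beta T$ to one facet. We may then forget the topology and pass to a set on which $\beta T$ acts through a nilpotent group. There a cube is determined by all but one of its vertices.

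The other ingredients are known, and we reprove them. Lemma~\ref{lem:baire} belongs to the topological ergodic decomposition of Glasner and of Akin and Glasner \cite{Gl94,AG98}. We apply it to the diagonal action on cubes, in analogy with the construction of the cubic measures in \cite{HK05}. Lemma~\ref{lem:group} is a standard property of Host--Kra groups \cite[Chapter 6]{HK18}. The easier inclusion in the theorem follows earlier work: commutators are placed on faces as in \cite{Don} and \cite[Lemma 3.10]{AD}, and the idempotents $(e,w,\dots,w)$ are used as in \cite{SY,Gl14}.

\subsection{Applications}

\subsubsection*{Nilpotent enveloping semigroups}
Donoso \cite{Don} asked whether nilpotency of the enveloping semigroup, as an abstract group, characterizes systems of order $d$. Glasner \cite{Gl93} had treated the case $d=2$ for torus extensions of the maximal equicontinuous factor. Corollary~\ref{cor:nil} gives a positive answer for every $d$ and every abelian $T$. According to \cite{AD,Alv}, even the version with topological nilpotency was known only for $T=\Z$.

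\subsubsection*{Factors and proximal extensions}
We recover the lifting property of $\RP^{[d]}$, and we remove metrizability from the first formula when $T$ is countable. We also recover the characterization of proximal extensions of systems of order $d$ in \cite[Theorem 3.7]{AD}. Finally, an example shows that $D$ cannot be left out of the formula.

\section{Background}\label{sec:background}

\subsection{The universal minimal system}\label{sec:universal}
We use the following textbook facts \cite{Aus,dV}, which hold for compact Hausdorff systems.

The Stone--\v{C}ech compactification $\beta T$ is a semigroup whose identity is the identity $e$ of $T$. The maps $p\mapsto pq$ for $q\in\beta T$ and $p\mapsto tp$ for $t\in T$ are continuous. Every nonempty closed subsemigroup of a power of $\beta T$ contains an idempotent. The semigroup $\beta T$ acts on every system, compatibly with factor maps. The map $p\mapsto px$ is continuous, so $\beta Tx=\overline{Tx}$. A pair $(x,y)$ is \emph{proximal} if $px=py$ for some $p\in\beta T$, and a system is \emph{distal} if its proximal pairs all lie on the diagonal.

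Fix a minimal left ideal $M$ of $\beta T$ and an element $u$ of its set $J(M)$ of idempotents. Then $pv=p$ for all $p\in M$ and $v\in J(M)$. The set $G=uM=u(\beta T)u$ is a group with identity $u$, and it acts on $uX$ by permutations. Each point of a minimal system is fixed by some $v\in J(M)$. On a distal system every idempotent acts as the identity.

Let $M_{dis}$ be the maximal distal factor of $M$, and let $D\subseteq G$ be the stabilizer of the image of $u$ in $M_{dis}$. For every point $y$ of a minimal distal system, the map $p\mapsto py$ on $M$ factors through $M_{dis}$. Hence
\[
D=\{g\in G: g\text{ acts as the identity on every minimal distal system}\},
\]
which is a normal subgroup of $G$.

The \emph{$\tau$-closure} $\cltau(A)$ of $A\subseteq G$ consists of the elements of $G$ of the form $\lim t_\lambda a_\lambda$, where $a_\lambda\in A$, $t_\lambda\in T$ and $t_\lambda\to u$. It contains $A$.

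For a group $L$, write $[g,h]=g^{-1}h^{-1}gh$, $L_0=L_1=L$ and $L_{j+1}=[L_j,L]$ for $j\geq1$. Then $[L_i,L_j]\subseteq L_{i+j}$ for all $i,j\geq0$, and $L$ is \emph{$d$-step nilpotent} if $L_{d+1}$ is trivial. As in \cite{AD}, put
\[
\Gtau{1}=G,\qquad \Gtau{j+1}=\cltau\big([\Gtau{j},G]\big).
\]
Clearly $G_j\subseteq\Gtau{j}$.

\subsection{Host--Kra groups and dynamical cubes}
For $n\geq0$ let $X^{[n]}=X^{\{0,1\}^n}$, with the vertex $\vec0$ listed first, and let $x^{[n]}$ be the point whose coordinates all equal $x$. We identify $X^{[n+1]}$ with $X^{[n]}\times X^{[n]}$ according to the last digit of a vertex. Products and actions are coordinatewise.

A \emph{face} of codimension $j$ is a subset of $\{0,1\}^n$ defined by fixing $j$ digits, and a \emph{facet} is a face of codimension $1$. For $g$ in a group, or in $\beta T$, let $g^{(\alpha)}$ have coordinates $g$ on $\alpha$ and the identity elsewhere. In a group $L$ we have
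\begin{equation}\label{eq:comm}
[g^{(\alpha)},h^{(\alpha')}]=[g,h]^{(\alpha\cap\alpha')}.
\end{equation}
The \emph{Host--Kra group} $\HK^{[n]}(L)$ is generated by the $g^{(\alpha)}$ with $g\in L$ and $\codim\alpha\leq1$.

The space $\bQ^{[n]}(X)$ of \emph{dynamical cubes} is the closure of $\{\bt x^{[n]}:\bt\in\HK^{[n]}(T),\ x\in X\}$. Since $T$ is abelian, $\HK^{[n+1]}(T)$ consists of the pairs $(\bt,s^{[n]}\bt)$ with $\bt\in\HK^{[n]}(T)$ and $s\in T$. Therefore $\bQ^{[0]}(X)=X$ and
\begin{equation}\label{eq:rec}
\bQ^{[n+1]}(X)=\overline{\{(\bx,s^{[n]}\bx):\bx\in\bQ^{[n]}(X),\ s\in T\}}.
\end{equation}

Let $\cE_n$ be the closure of $\HK^{[n]}(T)$ in $(\beta T)^{[n]}$. By the continuity properties in Section~\ref{sec:universal}, $\cE_n$ is a semigroup and $\cE_n\bQ^{[n]}(X)\subseteq\bQ^{[n]}(X)$. It contains the subsemigroup
\[
\Sigma_n=\{\text{finite products of elements }p^{(\alpha)}\text{ with }p\in\beta T\text{ and }\codim\alpha\leq1\}.
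\]

\subsection{Regionally proximal relation of order $d$}
A pair $(x,y)$ belongs to $\RP^{[d]}(X)$ if, for some $\ba_*\in X^{2^d-1}$, the point $(x,\ba_*,y,\ba_*)$ is a limit of points $(\bt x_1^{[d]},\bt y_1^{[d]})$, where $x_1,y_1\in X$ and $\bt\in\HK^{[d]}(T)$ has first coordinate $e$. This relation is symmetric. A system is \emph{of order $d$} if $\RP^{[d]}(X)$ is the diagonal.

If $X$ is minimal, we may take $y_1$ in the dense set $Tx_1$. The approximating points are then exactly those that define $\bQ^{[d+1]}(X)$. Thus, as observed in \cite[Lemma 3.3]{HKM},
\begin{equation}\label{eq:RP}
(x,y)\in\RP^{[d]}(X)\iff (x,\ba_*,y,\ba_*)\in\bQ^{[d+1]}(X)\text{ for some }\ba_*.
\end{equation}
In particular, $\RP^{[d]}(X)$ is closed and invariant.

\section{Algebraic structure of dynamical cubes}

This section has one dynamical result and one algebraic result. Metrizability enters the proof of the main theorem only through the following lemma.

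\begin{lemma}\label{lem:baire}
Let $(Z,T)$ be a system, not necessarily minimal, and let $W$ be the closure of $\{(z,tz):z\in Z,\ t\in T\}$. There is a residual set $Z_0\subseteq Z$ such that $z'\in\beta Tz$ whenever $z\in Z_0$ and $(z,z')\in W$.
\end{lemma}

\begin{proof}
Let $U$ range over a countable base of $Z$. Each $TU$ is open, so $\overline{TU}\setminus TU$ is nowhere dense. Let $Z_0$ be the complement of the union of these sets. Suppose that $z\in Z_0$, $(z,z')\in W$ and $z'\in U$. By the definition of $W$ we have $z\in\overline{TU}$, and hence $z\in TU$. So $Tz$ meets every neighbourhood of $z'$.
\end{proof}

\begin{proposition}\label{prop:moves}
Let $(X,T)$ be a minimal system and let $n\geq0$. There is a residual set $\Omega_n\subseteq\bQ^{[n]}(X)$ such that $\Omega_n\subseteq\Sigma_n\bx$ for every $\bx\in\bQ^{[n]}(X)$.
\end{proposition}

\begin{proof}
By minimality we can take $\Omega_0=X$. Suppose that $\Omega_n$ has been found. Apply Lemma~\ref{lem:baire} to the diagonal action of $T$ on $Z=\bQ^{[n]}(X)$. By \eqref{eq:rec}, $W=\bQ^{[n+1]}(X)$. Put
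\[
\Omega_{n+1}=\{(\bc,\bc')\in W:\bc\in\Omega_n\cap Z_0\}.
\]
If $O\subseteq Z$ is open and dense, its preimage in $W$ under the first projection is open. The preimage is also dense, because it contains $(\bc,s^{[n]}\bc)$ for all $\bc\in O$ and $s\in T$. Hence $\Omega_{n+1}$ is residual.

Let $(\ba,\bb)\in W$ and $(\bc,\bc')\in\Omega_{n+1}$. Choose $\sigma\in\Sigma_n$ with $\sigma\ba=\bc$. Since $(\sigma,\sigma)\in\Sigma_{n+1}$, the point $(\bc,\sigma\bb)$ lies in $W$. As $\bc\in Z_0$, there are $p,q\in\beta T$ with $\bc'=p^{[n]}\bc$ and $\sigma\bb=q^{[n]}\bc$. Choose $\sigma'\in\Sigma_n$ with $\sigma'q^{[n]}\bc=\bc$. Then
\[
(\ba,\bb)\xrightarrow{(\sigma,\sigma)}(\bc,q^{[n]}\bc)
\xrightarrow{(q^{[n]},e^{[n]})}(q^{[n]}\bc,q^{[n]}\bc)
\xrightarrow{(\sigma',\sigma')}(\bc,\bc)
\xrightarrow{(e^{[n]},p^{[n]})}(\bc,\bc'),
\]
and all four moves belong to $\Sigma_{n+1}$.
\end{proof}

\begin{lemma}\label{lem:group}
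Let $L$ be a group with $L_n$ trivial, let $A$ be a subgroup, and let $\bg\in\HK^{[n]}(L)$. If all coordinates of $\bg$ but one lie in $A$, then so does the remaining one.
\end{lemma}

\begin{proof}
Define $\partial\colon L^{[m+1]}\to L^{[m]}$ by $\partial(\ba,\bb)=\ba^{-1}\bb$. Then $\partial^n\bg$ is a word in the coordinates of $\bg$ in which each coordinate occurs exactly once, with exponent $\pm1$. So it suffices to show that $\partial^n\bg$ is the identity.

For $m,k\geq0$, let $H^m_k\subseteq L^{[m]}$ be the group generated by the $g^{(\alpha)}$ with $\alpha$ a face and $g\in L_{k+\codim\alpha}$. By \eqref{eq:comm} and $[L_i,L_j]\subseteq L_{i+j}$, the subgroup $H^m_{k+1}$ is normal in $H^m_k$. Hence the pairs $(\ba,\bb)\in H^m_k\times H^m_k$ with $\ba^{-1}\bb\in H^m_{k+1}$ form a group. This group contains the generators of $H^{m+1}_k$. Indeed, each of them either has two equal halves in $H^m_k$, or has one trivial half and the other in $H^m_{k+1}$. Thus $\partial H^{m+1}_k\subseteq H^m_{k+1}$. Since $\bg\in H^n_0$, we get $\partial^n\bg\in H^0_n=L_n$.
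\end{proof}

\section{Regionally proximal relation for minimal systems}

Throughout this section $(X,T)$ is minimal, $d\geq1$ and $n=d+1$. For a subgroup $K$ of $G$, put
\[
R_K(X)=\{(x,vgx):x\in X,\ v\in J(M),\ g\in K\}.
\]
The set $Kx=Kux$ is an orbit of $K$ in $uX$, and
\begin{equation}\label{eq:RK}
(x,y)\in R_K(X)\iff uy\in Kx\iff Kx=Ky.
\end{equation}
Indeed, $y=vgx$ gives $uy=gx$. Conversely, if $uy=gx$ and $v\in J(M)$ fixes $y$, then $y=vuy=vgx$. In particular, $R_K(X)$ is an equivalence relation.

We will place $\RP^{[d]}(X)$ between two relations of this form. The next definition makes $p\mapsto upu$ multiplicative.

\begin{definition}\label{def:Gamma}
Let $\Gamma$ be the normal subgroup of $G$ generated by the elements
\[
\gamma(p,q)=(upuqu)^{-1}(upqu),\qquad p,q\in\beta T.
\]
\end{definition}

This group is akin to the little structure group of Kellendonk and Yassawi \cite{KY}. Since $u$ acts as the identity on distal systems, so does each $\gamma(p,q)$. Hence $\Gamma\subseteq D$.

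\begin{lemma}\label{lem:quotient}
Let $K$ be a normal subgroup of $G$ containing $\Gamma$. Put $\phi(p)=upuK$ and $\pi(x)=Kx$, and let $G/K$ act on the set $\pi(X)$ by $(gK)(Kx)=Kgx$. Then $\phi\colon\beta T\to G/K$ is a homomorphism, and
\[
\pi(px)=\phi(p)\pi(x)\qquad\text{for all }p\in\beta T,\ x\in X.
\]
\end{lemma}

\begin{proof}
The first claim holds by the definition of $\Gamma$. Choose $v\in J(M)$ with $vx=x$. Then $upx=(upvu)x$, so $\pi(px)=\phi(pv)\pi(x)=\phi(p)\phi(v)\pi(x)$. Finally, $\phi(v)$ is the identity because $uvu=u$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $K=\Gamma G_{d+1}$. If $\bx,\by\in\bQ^{[n]}(X)$ agree outside one vertex $\epsilon$, then $Kx_\epsilon=Ky_\epsilon$. In particular, $\RP^{[d]}(X)\subseteq R_K(X)$.
\end{proposition}

\begin{proof}
Let $L=G/K$, so that $L_n$ is trivial. Apply the maps $\phi$ and $\pi$ of Lemma~\ref{lem:quotient} coordinatewise. The map $\phi$ sends $p^{(\alpha)}$ to $\phi(p)^{(\alpha)}$, and hence sends $\Sigma_n$ into $\HK^{[n]}(L)$. By Proposition~\ref{prop:moves}, any two cubes can be moved to a common point by elements of $\Sigma_n$. So $\pi(\bQ^{[n]}(X))$ lies in a single orbit of $\HK^{[n]}(L)$.

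Fix $x_0\in X$, and write $\pi(\bx)=\bg\,\pi(x_0)^{[n]}$ and $\pi(\by)=\bh\,\pi(x_0)^{[n]}$ with $\bg,\bh\in\HK^{[n]}(L)$. The coordinates of $\bg^{-1}\bh$ outside $\epsilon$ lie in the stabilizer of $\pi(x_0)$. By Lemma~\ref{lem:group}, so does the coordinate at $\epsilon$. This means that $\pi(x_\epsilon)=\pi(y_\epsilon)$.

If $(x,y)\in\RP^{[d]}(X)$, then $(x,\ba_*,y,\ba_*)\in\bQ^{[n]}(X)$ for some $\ba_*$, by \eqref{eq:RP}. By \eqref{eq:rec}, $(x,\ba_*,x,\ba_*)\in\bQ^{[n]}(X)$ as well. Therefore $Kx=Ky$.
\end{proof}

For the opposite inclusion we find elements of $G$ that can be applied to a single vertex. For $g\in G$, let $g^{\langle\alpha\rangle}=u^{[n]}g^{(\alpha)}$. Its coordinates are $g$ on $\alpha$ and $u$ elsewhere. Put
\[
\cG=\cE_n\cap G^{[n]},\qquad N_\alpha=\{g\in G:g^{\langle\alpha\rangle}\in\cG\},\qquad N=N_{\{\vec0\}}.
\]
For $w\in J(M)$, the product of the $w^{(\alpha)}$ over the facets $\alpha$ not containing $\vec0$ is
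\[
\widetilde w=(e,w,\dots,w)\in\cE_n.
\]

\begin{lemma}\label{lem:N}
The set $\cG$ is a group containing $\HK^{[n]}(G)$. Each $N_\alpha$ is a $\tau$-closed normal subgroup of $G$, and $N$ contains $\Gtau{d+1}$ and $\Gamma$.
\end{lemma}

\begin{proof}
The set $\cG$ is closed under products, and it contains $g^{\langle\alpha\rangle}$ whenever $\codim\alpha\leq1$. If $\bg\in\cG$, the closed semigroup $\cE_n\bg$ contains an idempotent $\bp\bg$ with $\bp\in\cE_n$. Its coordinates lie in $J(M)$, so $u^{[n]}\bp\bg=u^{[n]}$. Thus $\bg^{-1}=u^{[n]}\bp u^{[n]}\in\cG$, and $\cG$ is a group.

It follows that $N_\alpha$ is a subgroup. It is normal because $\cG$ contains $g^{[n]}$ for all $g\in G$. Suppose that $g_\lambda\in N_\alpha$, $t_\lambda\to u$ and $t_\lambda g_\lambda\to g\in G$. Then $t_\lambda^{[n]}g_\lambda^{\langle\alpha\rangle}\to g^{\langle\alpha\rangle}$, so $g\in N_\alpha$. Hence $N_\alpha$ is $\tau$-closed.

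We have $N_\alpha=G$ for every facet. A face $\alpha$ of codimension $j+1$ is the intersection of a face $\alpha'$ of codimension $j$ with a facet, so \eqref{eq:comm}, applied in $G$, gives $[N_{\alpha'},G]\subseteq N_\alpha$. By induction, $\Gtau{j}\subseteq N_\alpha$ whenever $\codim\alpha=j\geq1$. In particular, $\Gtau{d+1}\subseteq N$.

Finally, for $p,q\in\beta T$ we have
\[
(up)^{[n]}\,\widetilde u\,(qu)^{[n]}=(upqu,upuqu,\dots,upuqu)\in\cG.
\]
Multiplying on the left by the inverse of $(upuqu)^{[n]}$ gives $\gamma(p,q)\in N$. Hence $\Gamma\subseteq N$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,T)$ be a minimal system and let $d\geq1$. Then
\[
\RP^{[d]}(X)=R_{\Gamma G_{d+1}}(X)=\{(x,vghx):x\in X,\ v\in J(M),\ g\in\Gtau{d+1},\ h\in D\}.
\]
In particular, $\RP^{[d]}(X)$ is an equivalence relation.
\end{theorem}

\begin{proof}
Let $y=vgx$ with $v\in J(M)$ and $g\in N$, and choose $w\in J(M)$ with $wx=x$. Since $wvu=w$,
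\begin{equation}\label{eq:corner}
(y,x,\dots,x)=\widetilde w\,v^{[n]}\,(g,u,\dots,u)\,x^{[n]}\in\bQ^{[n]}(X).
\end{equation}
By \eqref{eq:RP} and symmetry, $(x,y)\in\RP^{[d]}(X)$. Together with Proposition~\ref{prop:upper} and Lemma~\ref{lem:N}, this gives
\begin{equation}\label{eq:sandwich}
\RP^{[d]}(X)\subseteq R_{\Gamma G_{d+1}}(X)\subseteq R_N(X)\subseteq\RP^{[d]}(X).
\end{equation}
So these relations coincide, and $\RP^{[d]}(X)$ is a closed invariant equivalence relation.

By Lemma~\ref{lem:quotient}, $\beta T$ acts by permutations on the minimal system $X/\RP^{[d]}(X)$. This system is therefore distal, and $D$ acts trivially on it. Thus $(x,hx)\in\RP^{[d]}(X)$ for $h\in D$. For $v\in J(M)$ and $g\in\Gtau{d+1}\subseteq N$ we also have $(hx,vghx)\in R_N(X)$. By transitivity, $(x,vghx)\in\RP^{[d]}(X)$. The reverse inclusion holds because $\Gamma G_{d+1}=G_{d+1}\Gamma\subseteq\Gtau{d+1}D$.
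\end{proof}

By \eqref{eq:corner} and \eqref{eq:sandwich}, the proof also recovers a criterion from \cite{SY}: $(x,y)\in\RP^{[d]}(X)$ if and only if $(y,x,\dots,x)\in\bQ^{[d+1]}(X)$.

\section{Applications}

Nothing in this section is needed for Theorem~\ref{thm:main}. We keep the notation $n$, $\cG$, $N_\alpha$ and $N$.

\subsection{Factors and inverse limits}

\begin{corollary}
If $\rho\colon(X,T)\to(Y,T)$ is a factor map of minimal systems, then $\rho\times\rho$ maps $\RP^{[d]}(X)$ onto $\RP^{[d]}(Y)$.
\end{corollary}

\begin{proof}
The image of $(x,vgx)$ is $(\rho(x),vg\rho(x))$, and $\rho$ is onto.
\end{proof}

The next result uses standard properties of the $\tau$-topology \cite[Chapter 14]{Aus}. It is compact, and translations and inversion are continuous, so the $\tau$-closure of a normal subgroup is a normal subgroup. Stabilizers of points of $uX$ are $\tau$-closed, and so is the product of two $\tau$-closed normal subgroups. Hence $\Gtau{d+1}D$ is a $\tau$-compact group.

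\begin{corollary}
Suppose that $T$ is countable, and let $K=\Gtau{d+1}D$. Then $\RP^{[d]}(X)=R_K(X)$ for every minimal compact Hausdorff system $(X,T)$.
\end{corollary}

\begin{proof}
Since $T$ is countable, $X$ is the inverse limit of the directed family of its metric factors $X_i$. Write $x_i$ for the image of $x$ in $X_i$.

If $(x,y)\in R_K(X)$, then $(y_i,x_i,\dots,x_i)\in\bQ^{[n]}(X_i)$ for all $i$. The closed set $\bQ^{[n]}(X)$ maps onto each $\bQ^{[n]}(X_i)$, so it contains $(y,x,\dots,x)$. Hence $(x,y)\in\RP^{[d]}(X)$.

Conversely, let $(x,y)\in\RP^{[d]}(X)$. By Theorem~\ref{thm:main}, the sets $\{g\in K:gx_i=uy_i\}$ are nonempty. They are $\tau$-closed and directed downwards, so they have a common element $g$. Then $gx=uy$, and \eqref{eq:RK} applies.
\end{proof}

\subsection{Nilpotent enveloping semigroups}
The enveloping semigroup $E=E(X,T)$ is the image of $\beta T$ in $X^X$. It is a group exactly when $X$ is distal \cite[Chapter 5]{Aus}. In that case put $E_1^{\mathrm{top}}=E$, and let $E_{j+1}^{\mathrm{top}}$ be the smallest closed subgroup containing $[E_j^{\mathrm{top}},E]$.

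\begin{corollary}\label{cor:nil}
If $(X,T)$ is minimal and distal, then $\RP^{[d]}(X)=\{(x,px):x\in X,\ p\in E_{d+1}\}$. For any minimal system, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $(X,T)$ is of order $d$;
\item $E$ is a group and $E^{\mathrm{top}}_{d+1}$ is trivial;
\item $E$ is a $d$-step nilpotent group.
\end{enumerate}
\end{corollary}

\begin{proof}
We saw that $X/\RP^{[d]}(X)$ is distal, so each of the three conditions implies distality. On a distal system, $J(M)$ and $\Gamma$ act trivially and $G$ maps onto $E$. Theorem~\ref{thm:main} then gives the formula, and with it the equivalence of (1) and (3). Clearly (2) implies (3).

Assume (1). If a net in $N_\alpha$ converges to $p\in M$, then $up\in N_\alpha$, because $\cE_n$ is a closed semigroup. So the image of $N_\alpha$ in $E$ is a closed subgroup. The induction in Lemma~\ref{lem:N} now shows that this image contains $E_j^{\mathrm{top}}$, where $j=\codim\alpha\geq1$. By \eqref{eq:sandwich}, $N$ acts trivially on $X$, which gives (2).
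\end{proof}

\subsection{Proximal extensions of systems of order $d$}
In \cite{AD}, the group $\HK^{[n]}(G)$ is said to have \emph{unique $\tau$-closure} on $X$ if, for each $\bx\in\bQ^{[n]}(X)$, two points of $\cltau(\HK^{[n]}(G))\bx$ that agree outside one vertex are equal. The closure refers to the $\tau$-topology for the acting group $\HK^{[n]}(T)$, on the group $u^{[n]}\cE_nu^{[n]}=\cG$.

This closure is all of $\cG$. Indeed, if $\bt_\lambda\in\HK^{[n]}(T)$ converges to $\bg\in\cG$, then $\bt_\lambda u^{[n]}\in\HK^{[n]}(G)$ also converges to $\bg$, and the $\tau$-topology is coarser than the usual one.

\begin{corollary}[{\cite[Theorem 3.7]{AD}}]\label{cor:prox}
Let $(X,T)$ be minimal. Then $\HK^{[d+1]}(G)$ has unique $\tau$-closure on $X$ if and only if every pair in $\RP^{[d]}(X)$ is proximal.
\end{corollary}

\begin{proof}
Assume unique $\tau$-closure. For $g\in N$, the points $(gx,ux,\dots,ux)$ and $(ux)^{[n]}$ both lie in $\cG x^{[n]}$, so $gx=ux$. By \eqref{eq:RK} and \eqref{eq:sandwich}, $ux=uy$ for every $(x,y)\in\RP^{[d]}(X)$.

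Conversely, assume that every pair in $\RP^{[d]}(X)$ is proximal. Suppose that two points of $\cG\bx$ agree outside one vertex, where their coordinates are $z,z'\in uX$. By Proposition~\ref{prop:upper} and Theorem~\ref{thm:main}, $(z,z')\in\RP^{[d]}(X)$. So $pz=pz'$ for some $p\in\beta T$. Since $upu$ permutes $uX$, we get $z=z'$.
\end{proof}

\begin{remark}
The groups $\Gamma$ and $D$ cannot be omitted from Theorem~\ref{thm:main}. Let $(X,\Z)$ be an infinite doubly minimal system \cite{W}, that is, a minimal system in which any two points on different orbits form a pair with dense orbit in $X\times X$. Such pairs are proximal, so $\RP^{[d]}(X)=X\times X$.

Distinct points of $uX$ are never proximal, so $uX$ lies in one orbit. Since $G$ commutes with $\Z$, it acts on $uX$ by translations along this orbit. Hence $[G,G]$, and therefore $\Gtau{2}$, fixes $uX$ pointwise. Thus $R_{\Gtau{d+1}}(X)$ contains only proximal pairs. But $X$ has no fixed point, so no point is proximal to its image under the generator of $\Z$.

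In this example $\Gtau{2}$ acts trivially on $uX$, yet $X$ is not a proximal extension of a system of any finite order. This gives a negative answer to \cite[Question 3.13]{AD}.
\end{remark}

\end{document}
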